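\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cont}{{\rm Cont_0}}
\newcommand{\Diff}{{\rm Diff_0}}
\newcommand{\tildecont}{{\rm \widetilde{Cont}_0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Smoothly contractible positive loops on Stein fillable aspherical contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many closed, aspherical, Stein fillable contact $3$-manifolds with a positive loop of contactomorphisms that is contractible as a loop of diffeomorphisms. None of them has a periodic Reeb flow, and infinitely many are orderable. More generally, we find positive loops for a Stein fillable contact structure on every Seifert manifold $M(0;r_1,\dots,r_n)$, and for every tight contact structure on the lens spaces $L(p,1)$. In all these cases Nakamura's pseudo-metric on the contactomorphism group vanishes identically.
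\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\xi=\ker\alpha)$ be a closed, connected, cooriented contact manifold. We write $\Cont(M,\xi)$ for the identity component of its contactomorphism group and $\tildecont(M,\xi)$ for the universal cover. A contact isotopy $\phi_t$ has the \emph{Hamiltonian} $H_t$ defined by $H_t\circ\phi_t=\alpha(\partial_t\phi_t)$. The isotopy is \emph{positive} if $H_t>0$, and its \emph{energy} is $\int\max_M|H_t|\,dt$. Eliashberg and Polterovich \cite{ep00} showed that non-negative isotopies define a partial order on $\tildecont(M,\xi)$ exactly when no positive loop is contractible in $\Cont(M,\xi)$. Such a manifold is called \emph{orderable}. It is called \emph{strongly orderable} if it has no positive loop at all.

Nakamura \cite{nak23}, and independently Allais and Arlove \cite{aa23}, used the order to define a pseudo-metric $d_\alpha$ on $\Cont(M,\xi)$. It is a metric if $(M,\xi)$ is strongly orderable and vanishes identically otherwise. To know where this metric exists, one therefore has to know which contact manifolds carry positive loops.

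Periodic Reeb flows are the basic examples. Eliashberg, Kim and Polterovich \cite{ekp06} found contractible positive loops on boundaries of $2$-stabilized Liouville manifolds, which in dimension three gives only $S^3$. Casals and Presas \cite{cp16} constructed positive loops on $S^1\times S^2$ and on some overtwisted $3$-manifolds. Hedicke and Shelukhin \cite{hs24} produced contractible positive loops from bounds on the energy. Their examples include the standard $S^1\times S^2$ and the boundaries of subcritical Weinstein domains of dimension at least six. Hedicke \cite{hed26} recently added an overtwisted $3$-sphere.

As far as we know, the only fillable irreducible $3$-manifolds on which positive loops have been found are those with a periodic Reeb flow. If such a manifold is aspherical, it is hypertight. On a hypertight manifold the orbits of every positive loop are non-contractible, by Albers, Fuchs and Merry \cite{afm15}. This suggests the following.

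\begin{que}\label{que:main}
Let $(M,\xi)$ be a Stein fillable aspherical contact $3$-manifold with a positive loop. Must $\xi$ have a periodic Reeb flow? Must the loop be non-contractible in $\Diff(M)$?
\end{que}

The answer to both parts is no.

\begin{thm}\label{thm:main}
There are infinitely many closed, aspherical, Stein fillable contact $3$-manifolds $(M,\xi)$ which have no periodic Reeb flow and carry a positive loop of contactomorphisms that is contractible in $\Diff(M)$. Infinitely many of them are orderable.
\end{thm}

The examples carry a contact circle action whose Hamiltonian changes sign. We show that the region where it is non-positive lies in a standard neighbourhood of a Legendrian knot. This allows us to deform an iterate of the action to a positive loop. We then find a coorientation-preserving contactomorphism that reverses the homotopy class of the orbits. The product of the positive loop and its conjugate is smoothly contractible.

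\begin{rmk}
Theorem \ref{thm:main} falls short of giving a non-orderable Stein fillable aspherical manifold. Our loops have non-zero Maslov index, so they are not contractible through contactomorphisms. For part of the family we do not know whether orderability holds; see Question \ref{que:open}.
\end{rmk}

\begin{rmk}
The energy bound in Lemma \ref{lem:energy}, and the idea of using such a bound to produce positive loops, are due to Hedicke and Shelukhin \cite{hs24}. The orbit-reversing symmetry is related to the isotopies between Stein fillable structures on small Seifert manifolds found by Ghiggini, Lisca and Stipsicz \cite{gls06}. The large Legendrian neighbourhood in Section \ref{sec:loops} is related to Yasui's Legendrian cables \cite{yas16}. We construct both directly.
\end{rmk}

\section{Main results}

\subsection{Circle actions}
Throughout, $S^1=\R/2\pi\Z$. The following criterion holds in every dimension.

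\begin{prop}\label{prop:criterion}
Let $\ell_t$, $t\in S^1$, be a contact circle action on a closed manifold $(M,\xi)$ with Hamiltonian $H$. Assume that $\{H\leq0\}$ lies in an open set that is contactomorphic to $J^1L$ for a closed manifold $L$. Then for all large $N$ the iterate $t\mapsto\ell_{Nt}$ is homotopic in $\Cont(M,\xi)$ to a positive loop.
\end{prop}

The proof is given in Section \ref{sec:energy}.

\subsection{Positive loops on Seifert manifolds}\label{sec:construction}
On $T^*S^1\times\C$ we use coordinates $(q,p,w)$ with $w=a+ib$, and the Liouville form
\[
\lambda=p\,dq+\tfrac12(a\,db-b\,da).
\]
The Liouville flow acts by $(q,p,w)\mapsto(q,cp,\sqrt c\,w)$, $c>0$. Its orbit space on $\{(p,w)\neq0\}$ is $X=S^1\times S^2$ with the standard Stein fillable contact structure. If $g$ is homogeneous of positive degree, then $\{g>0\}\subset X$ is identified with the hypersurface $\{g=1\}$, on which $\lambda$ is a contact form.

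Fix an integer $m\geq1$ and consider the free contact circle action
\[
\ell_t(q,p,w)=(q+t,\,p,\,e^{imt}w).
\]
Its homogeneous Hamiltonian is $h=p+\frac m2|w|^2$. Put
\[
X_+=\{h>0\},\qquad Z=\{h\leq0\}.
\]
In the coordinates $\theta=q$ and $\zeta=x+iy=e^{-imq}w$ on $\{h=1\}$, we have
\begin{equation}\label{eq:chart}
X_+=S^1\times\C,\qquad \lambda=d\theta+\tfrac12(x\,dy-y\,dx)=d\theta+\rho\,d\varphi,\qquad \ell_t(\theta,\zeta)=(\theta+t,\zeta),
\end{equation}
where $\rho=|\zeta|^2/2$ and $\varphi=\arg\zeta$. The maps
\[
T_v(\theta,x,y)=\left(\theta-\tfrac12vy,\ x+v,\ y\right),\qquad v\in\R,
\]
form a strict contact flow on $X_+$ with Hamiltonian $-y$. They commute with $\ell_t$.

Let $r_1,\dots,r_n\in(0,1/m)$ be rational, and set
\[
v_j=4j-2(n+1),\qquad D_j=T_{v_j}(\{\rho\leq r_j\}).
\]
The solid tori $T_{v_j}(\{\rho<2\})$ are pairwise disjoint, and the characteristic foliation of $\partial D_j$ is linear with closed leaves. Remove the interior of each $D_j$ and collapse these leaves. This is a contact cut \cite{ler01}, also called admissible transverse surgery with coefficient $-1/r_j$. We denote the resulting contact manifold by $Y_m(r_1,\dots,r_n)$.

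Smoothly, it is obtained by $(-1/r_j)$-surgery on $n$ fibres of $S^1\times S^2$. It is therefore the Seifert manifold $M(0;r_1,\dots,r_n)$, which is a rational homology sphere. The action $\ell_t$ descends to it, and its Hamiltonian there is non-positive exactly on $Z$.

\begin{thm}\label{thm:loops}
The contact manifold $Y_m(r_1,\dots,r_n)$ is Stein fillable, and every sufficiently high iterate of $\ell$ is homotopic to a positive loop. If $n\geq4$, then no contact form for it has a periodic Reeb flow.
\end{thm}

With $m=1$ this covers all $M(0;r_1,\dots,r_n)$ with $r_j\in(0,1)$. The case of two surgeries gives the following.

\begin{cor}\label{cor:lens}
Every tight contact structure on $L(p,1)$, $p\geq2$, has a positive loop.
\end{cor}

Here $L(p,1)$ is oriented as $(-p)$-surgery on the unknot. Both statements are proved in Section \ref{sec:loops}.

\subsection{Smoothly contractible loops}
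For integers $k,m\geq1$ and $n\geq4$, let
\[
Y_{k,m,n}=Y_m(r,\dots,r),\qquad r=\frac{k}{km+1},
\]
with $n$ entries. Its base orbifold has non-positive Euler characteristic, so it is aspherical. It contains a vertical incompressible torus, so it is Haken. Different values of $n$ give different manifolds. Thus Theorem \ref{thm:main} follows from Theorem \ref{thm:loops} and the next result, which is proved in Section \ref{sec:contractible}.

\begin{thm}\label{thm:contractible}
Let $(M,\xi)=Y_{k,m,n}$. There is a second contact circle action $\ell'$ on $M$ with the following properties.

(i) Every sufficiently high power of $[\ell][\ell']\in\pi_1\Cont(M,\xi)$ is represented by a positive loop.

(ii) The class $[\ell][\ell']$ is trivial in $\pi_1\Diff(M)$.

(iii) The classes $[\ell]$ and $[\ell']$ generate a subgroup $\Z^2\subseteq\pi_1\Cont(M,\xi)$.

Moreover, $(M,\xi)$ is orderable if $k\geq2$.
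\end{thm}

\begin{rmk}
By \cite[Theorem 1.3]{nak23}, the pseudo-metric $d_\alpha$ vanishes identically on all of the manifolds above. For $k\geq2$ its analogue $\widetilde d_\alpha$ on $\tildecont(Y_{k,m,n})$ does not vanish. It is even unbounded on the kernel of $\pi_1\Cont\to\pi_1\Diff$, because the powers of a positive loop eventually dominate any fixed time of the Reeb flow.
\end{rmk}

\begin{que}\label{que:open}
Is $Y_{1,m,n}$ orderable?
\end{que}

\section{Isotopies supported near a Legendrian}\label{sec:energy}

We need a local form of the bound in \cite{hs24} and include its short proof.

\begin{lem}\label{lem:energy}
Let $U\subseteq M$ be an open set contactomorphic to $J^1L$, with $L$ closed, and let $K\subset U$ be compact. There is a constant $C$ such that every contact isotopy starting at the identity whose Hamiltonian is supported in $K$ is homotopic, relative to its endpoints, to an isotopy of energy at most $C$.
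\end{lem}

\begin{proof}
Identify $U$ with $J^1L$, with the contact form $\beta=dz+p\,dq$. Choose $R$ so that $K$ lies in $B_R=\{|p|\leq R,\ |z|\leq R\}$. Write $\alpha=g\beta$ and put $A=\max_{B_{2R}}|g|$. Let $\eta\colon U\to[0,1]$ be supported in $B_{2R}$ and equal to $1$ near $B_R$.

The contraction $\kappa_s(q,p,z)=(q,e^{-s}p,e^{-s}z)$ has $\beta$-Hamiltonian $-z$. Let $\psi_s$, $s\geq0$, be the contact isotopy of $M$ with $\beta$-Hamiltonian $-z\cdot(\eta\circ\kappa_s^{-1})$. It agrees with $\kappa_s$ near $B_R$. Its $\alpha$-Hamiltonian is bounded by $2ARe^{-s}$, so its energy on any interval $[0,S]$ is at most $2AR$.

Let $\phi_t$, $t\in[0,1]$, have $\beta$-Hamiltonian $G_t$ supported in $K$. The path $t\mapsto\psi_S\phi_t$ has $\beta$-Hamiltonian $e^{-S}G_t\circ\kappa_S^{-1}$, so its energy is at most $1$ when $S$ is large. The square $(s,t)\mapsto\psi_s\phi_t$ gives a homotopy from $\phi_t$ to the concatenation of
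\[
s\mapsto\psi_s,\qquad t\mapsto\psi_S\phi_t,\qquad s\mapsto\psi_{S-s}\phi_1 .
\]
This path has energy at most $C=4AR+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
By averaging we may assume that $\alpha$ is invariant under $\ell_t$. Then $H$ is invariant under both $\ell_t$ and the Reeb flow. Let $U$ be the given open set, and choose $\delta>0$ such that $K=\{H\leq\delta\}$ lies in $U$. Choose a smooth function $\chi\colon\R\to[\delta/2,\infty)$ with $\chi(s)=s$ for $s\geq\delta$.

The flow $P_t$ of $\chi\circ H$ is strict and commutes with $\ell_t$, so it preserves $H$. Hence $Q_t=P_{-t}\ell_t$ has Hamiltonian $H-\chi\circ H$, which is supported in $K$.

By Lemma \ref{lem:energy}, the path $(Q_t)_{0\leq t\leq2\pi N}$ is homotopic relative to its endpoints to a path $(\phi_t)_{0\leq t\leq1}$ of energy at most $C$, where $C$ does not depend on $N$. After a change of the time parameter, the Hamiltonian of $\phi_t$ satisfies $|G_t|\leq C+1$ \cite[Lemma 3.1]{nak23}. The path $t\mapsto P_{2\pi Nt}\phi_t$ is then a loop homotopic to the $N$-th iterate of $\ell$. Its Hamiltonian is
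\[
2\pi N\,\chi\circ H+G_t\circ P_{-2\pi Nt}\ \geq\ \pi N\delta-C-1,
\]
which is positive for large $N$.
\end{proof}

\section{Proofs of Theorem \ref{thm:loops} and Corollary \ref{cor:lens}}\label{sec:loops}

\subsection{A family of disjoint Legendrian knots}
Besides \eqref{eq:chart} we use two further kinds of charts on $X$.

\begin{itemize}
\item[(A)] On $\{\pm a>0\}\cong\{a=\pm1\}$ we have $\lambda=p\,dq\pm\frac12db$. Each of these two sets is a copy of $J^1S^1$, with $z=\pm b/2$.
\item[(B)] On $\{\pm p>0\}\cong\{p=\pm1\}$ we have $\lambda=\pm dq+\frac12(a\,db-b\,da)$. The maps $(q,a,b)\mapsto(q\mp\frac12vb,\,a+v,\,b)$ form a contact flow. Cutting it off, we can move any compact subset of $\{\pm p>0\}$ into $\{a>0\}$, or into $\{a<0\}$, by a contact isotopy with compact support in $\{\pm p>0\}$.
\end{itemize}

Let
\[
F=\{p=0,\ b=0,\ a>0\}\subset X
\]
be the zero section of the chart $\{a>0\}$. In the chart \eqref{eq:chart} we have $p=1-m\rho$, and therefore
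\begin{equation}\label{eq:F}
\{p>0\}=\{\rho<1/m\},\qquad F=\{(\theta,\varrho e^{-im\theta})\mid\theta\in S^1\},\quad\varrho=\sqrt{2/m}.
\end{equation}

\begin{lem}\label{lem:disjoint}
The Legendrian knots $T_v(F)$, $v\in\R$, are pairwise disjoint.
\end{lem}

\begin{proof}
Since $T_v$ is a flow, it suffices to show that $T_v(F)\cap F=\emptyset$ for $v\neq0$. Suppose that $T_v(\theta,\varrho e^{is})=(\theta',\varrho e^{is'})$, where $s=-m\theta$ and $s'=-m\theta'$. Then
\[
\sin s'=\sin s,\qquad v=\varrho(\cos s'-\cos s).
\]
As $v\neq0$, we get $s'\equiv\pi-s$ modulo $2\pi$ and $v=-2\varrho\cos s$. The $\theta$-coordinate gives
\[
\theta'=\theta-\tfrac12v\varrho\sin s=\theta+\tfrac1m\sin2s,
\]
so $s'\equiv s-\sin2s$. It follows that $2s-\sin2s\equiv\pi$. The map $u\mapsto u-\sin u$ is a homeomorphism of $S^1$ fixing $\pi$. Hence $2s\equiv\pi$, so $\cos s=0$ and $v=0$, a contradiction.
\end{proof}

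Consequently the links
\[
\Lambda_s=\bigcup_{j=1}^nT_{sv_j}(F),\qquad s\in(0,1],
\]
form a Legendrian isotopy in $X_+$. For small $s$ the link $\Lambda_s$ lies in any given neighbourhood of $F$.

\subsection{The positive loop}

\begin{lem}\label{lem:gather}
For every neighbourhood $V$ of $F$ there is a contactomorphism $\Phi$ of $X$, with compact support in $X_+$, such that $\Phi(D_1\cup\dots\cup D_n)\subset V$.
\end{lem}

\begin{proof}
Choose $\eps$ with $\Lambda_\eps$ in the interior of $V$. By isotopy extension there is a contactomorphism $\Psi$ with compact support in $X_+$ and $\Psi(\Lambda_1)=\Lambda_\eps$. Choose a neighbourhood $V'\subset X_+$ of $F$ with $\Psi(T_{v_j}(V'))\subset V$ for all $j$.

By \eqref{eq:F}, the solid torus $D=\{\rho\leq\max_jr_j\}$ is a compact subset of $\{p>0\}$. Use (B) to move it into $\{p>0\}\cap\{a>0\}$. Then apply the contraction $(q,p,z)\mapsto(q,e^{-s}p,e^{-s}z)$ of the chart $\{a>0\}$. It preserves the sign of $p$ and moves any compact set into $V'$ in finite time. After cutting off, we obtain a contactomorphism $\Xi$ with compact support in $\{p>0\}=\{\rho<1/m\}$ and $\Xi(D)\subset V'$.

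The maps $\Xi_j=T_{v_j}\Xi T_{-v_j}$ are supported in the pairwise disjoint sets $T_{v_j}(\{\rho<1/m\})\supset D_j$. Thus $\Phi=\Psi\,\Xi_1\cdots\Xi_n$ has the required property.
\end{proof}

The set $Z=\{h\leq0\}$ is a compact subset of $\{p<0\}$. By (B) there is a contactomorphism $\tau$ with compact support in $\{p<0\}$ and $\tau(Z)\subset\{a<0\}$. By (A), the set
\[
U_0=\tau^{-1}(\{a<0\})
\]
is a copy of $J^1S^1$ containing $Z$. Its closure lies in $\{a\leq0\}\cup\operatorname{supp}\tau$ and therefore misses $F$.

Apply Lemma \ref{lem:gather} to $V=X\setminus\overline{U_0}$. Since $\Phi$ is the identity on $Z$, the set $U=\Phi^{-1}(U_0)$ is a copy of $J^1S^1$ that contains $Z$ and misses every $D_j$. It is thus also an open subset of $Y_m(r_1,\dots,r_n)$. Proposition \ref{prop:criterion} now shows that high iterates of $\ell$ are homotopic to positive loops.

\subsection{Fillability}
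We use the following theorem of Baldwin and Etnyre \cite{be13}. Suppose that a transverse knot has a standard neighbourhood whose boundary slope lies strictly between the integers $d$ and $d+1$. Then admissible transverse surgery with any rational coefficient less than $d$ can be achieved by Legendrian surgery on a link in that neighbourhood.

The torus $\{\rho=c\}$ has slope $-1/c$. We take $c$ slightly larger than $1/m$, so that $d=-m$. Since $-1/r_j<-m$, the manifold $Y_m(r_1,\dots,r_n)$ is obtained from $X$ by Legendrian surgery. It is therefore Stein fillable.

\subsection{Absence of periodic Reeb flows}
Consider a circle action without fixed points on a closed oriented $3$-manifold. Let $\eta$ be an invariant $1$-form that takes the value $1$ on the generator. The sign of $\int\eta\wedge d\eta$ depends only on the Seifert fibration and the orientation of the manifold, and the integral vanishes exactly when the Euler number does. For a periodic Reeb flow we may take the contact form as $\eta$, so the sign is positive.

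For the action $\ell$ on $X$, choose $\eta$ equal to the form \eqref{eq:chart} near all $D_j$. The action makes $X$ a trivial circle bundle, so $\int_X\eta\wedge d\eta=0$. The form $\eta$ descends to $Y=Y_m(r_1,\dots,r_n)$, and
\[
\int_Y\eta\wedge d\eta=-\sum_j\int_{D_j}\lambda\wedge d\lambda<0 .
\]
A Seifert fibration over $S^2$ with at least four exceptional fibres and non-zero Euler number is the only Seifert fibration of its total space up to isotopy \cite{wal67}, \cite[\S3]{sco83}. So for $n\geq4$ there is no periodic Reeb flow. This finishes the proof of Theorem \ref{thm:loops}.\qed

\subsection{Proof of Corollary \ref{cor:lens}}
We first recall a special case of the comparison of surgeries in \cite{be13}. It will be used again in Section \ref{sec:contractible}.

\begin{lem}\label{lem:surgery}
Let $d,k\geq1$ be integers. In $S^1\times\C$, the contact cut along $\{\rho=k/(kd+1)\}$ is contact $(-1/k)$-surgery on a closed leaf of $\{\rho=1/d\}$.
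\end{lem}

\begin{proof}
The leaf has direction $l=\partial_\theta-d\,\partial_\varphi$. Perturb $\{\rho=1/d\}$ to a convex torus with two dividing curves that has the leaf as a Legendrian divide. It bounds a tight solid torus with longitudinal dividing curves. By \cite{kan97}, this is a standard neighbourhood of a Legendrian knot, and that knot is isotopic to the divide.

The cut replaces this neighbourhood by a solid torus with meridian $k\partial_\theta-(kd+1)\partial_\varphi=kl-\partial_\varphi$. The new solid torus is tight, because it is torus invariant and its characteristic slopes turn by less than $\pi$. This is the definition of contact $(-1/k)$-surgery \cite{dg01}.
\end{proof}

By Giroux \cite{gir00} and Honda \cite{hon00}, every tight structure on $L(p,1)$ is the Legendrian surgery $\xi_e$ on an unknot with $tb=1-p$ and rotation number $e\in\{2-p,4-p,\dots,p-2\}$. The structures $\xi_e$ and $\xi_{-e}$ differ by reversing the coorientation. This does not affect the existence of positive loops, since a loop can be run backwards.

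The corresponding Stein filling is the disc bundle of degree $-p$ over $S^2$, with $c_1^2=-e^2/p$. Gompf's invariant $c_1^2-2\chi-3\sigma$ of the boundary \cite{gom98} therefore determines $|e|$.

If $|e|=p-2$, then $\xi_e$ is a quotient of the standard sphere and has a periodic Reeb flow. Otherwise choose integers $k_1,k_2\geq2$ with $k_1+k_2=p$ and $k_1-k_2=e$. By Lemma \ref{lem:surgery}, $Y_1(1/k_1,1/k_2)$ is Legendrian surgery on two knots in $X_+$, namely the translates of leaves of the tori $\{\rho=1/(k_j-1)\}$. Smoothly these are parallel fibres of $S^1\times S^2$, and the surgery framings are $-k_j$. In the trivialization of $\xi$ given by the projection to $\C$, their rotation numbers are $1-k_j$.

Slide one $2$-handle over the other and cancel the $1$-handle. We see that the Stein filling is the disc bundle of degree $-p$, and that $c_1$ takes the value $\pm(k_1-k_2)$ on the zero section. Hence $Y_1(1/k_1,1/k_2)$ is $(L(p,1),\xi_{\pm e})$, and Theorem \ref{thm:loops} applies.\qed

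\section{Proof of Theorem \ref{thm:contractible}}\label{sec:contractible}

Let $(M,\xi)=Y_{k,m,n}$. By Lemma \ref{lem:surgery} and \eqref{eq:F}, it is contact $(-1/k)$-surgery on all components of $\Lambda_1$. Equivalently, it is Legendrian surgery on $k$ parallel Legendrian push-offs of each component \cite{dg01}.

\begin{lem}\label{lem:symmetry}
There is a coorientation-preserving contactomorphism of $X$ that preserves $\Lambda_1$ and acts by $-1$ on $H_1(X;\Z)$.
\end{lem}

\begin{proof}
The map $\sigma(q,p,w)=(-q,-p,w)$ preserves $\lambda$ and acts by $-1$ on $H_1(X;\Z)$. In the chart $\{a>0\}=J^1S^1$ it sends the $1$-jet of $g(q)$ to the $1$-jet of $g(-q)$. By isotopy extension and conjugation, it suffices to show that $\Lambda_1$ is Legendrian isotopic to a $\sigma$-invariant link.

For small $v$, the knot $T_v(F)$ is the $1$-jet of a function $g_v$ that depends smoothly on $v$, with $g_0=0$. The derivative $\partial_vg_v|_{v=0}$ is the restriction to $F$ of the Hamiltonian of $T_v$, taken with respect to $\lambda|_{\{a=1\}}$. Along $F$ this form is a constant multiple of $\lambda|_{\{h=1\}}$, for which the Hamiltonian is $-y=\varrho\sin mq$. Thus
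\[
\partial_vg_v|_{v=0}=c\sin mq\qquad\text{for some }c>0.
\]

Put $g_v^u=(1-u)g_v+u\,cv\sin mq$ for $u\in[0,1]$. As distinct $v$ and $v'$ tend to zero,
\[
\frac{g^u_v-g^u_{v'}}{v-v'}\longrightarrow c\sin mq
\]
in $C^1$, uniformly in $u$. The function $\sin mq$ has only simple zeros, so the $1$-jets of $g^u_v$ and $g^u_{v'}$ are disjoint for small $v\neq v'$.

For small $\eps$, the link $\Lambda_\eps$ is therefore isotopic to the union of the $1$-jets of the functions $c\eps v_j\sin mq$. This link is $\sigma$-invariant because $v_{n+1-j}=-v_j$. Finally, $\Lambda_1$ is isotopic to $\Lambda_\eps$ by Lemma \ref{lem:disjoint}.
\end{proof}

All surgery coefficients are equal. So the contactomorphism of Lemma \ref{lem:symmetry} induces a coorientation-preserving contactomorphism $\bar\sigma$ of $M$, which agrees with it on the exterior $E$ of $\Lambda_1$ up to isotopy. We define
\[
\ell'_t=\bar\sigma\,\ell_t\,\bar\sigma^{-1}.
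\]

\subsection{Proof of (i)}
By Theorem \ref{thm:loops}, the class $[\ell]^N$ contains a positive loop for large $N$. Conjugating by $\bar\sigma$ gives a positive loop in $[\ell']^N$. The pointwise product of positive loops is positive, and it represents $([\ell][\ell'])^N$.\qed

\subsection{Proof of (ii)}
The exterior $E$ is the product of $S^1$ with a sphere with $n$ holes. The centre of $\pi_1(E)$ is generated by the class $f$ of an orbit of $\ell$, and it maps isomorphically to $H_1(X;\Z)$. By Lemma \ref{lem:symmetry}, $\bar\sigma$ sends $f$ to $f^{-1}$. Thus the orbits of $\ell'$ represent $f^{-1}$, and the orbits of $t\mapsto\ell_t\ell'_t$ are contractible in $M$.

Hatcher \cite{hat76,hat83} and Ivanov \cite{iva76} showed that for a closed Haken manifold, $\Diff(M)$ is homotopy equivalent to the identity component of the space of self-homotopy equivalences. Since $M$ is aspherical, evaluation at a point then identifies $\pi_1\Diff(M)$ with the centre of $\pi_1(M)$. A loop of diffeomorphisms with contractible orbits is therefore contractible.\qed

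\subsection{Proof of (iii)}
The standard trivialization of the tangent bundle of $T^*S^1\times\C$ induces a homotopy class of trivializations of $\xi$ on $X$. The cone over $F$ has constant tangent plane $\langle\partial_q,\partial_a\rangle$, so $F$ has rotation number zero. All knots along which we perform Legendrian surgery are isotopic to $F$. The trivialization therefore extends over the Stein handles \cite{gom98}, and gives a trivialization of $\xi$ on $M$ that agrees with the old one near $Z$. It is unique up to homotopy because $H^1(M;\Z)=0$.

Linearizing a loop along one of its orbits now defines the Maslov homomorphism
\[
\mu\colon\pi_1\Cont(M,\xi)\to\pi_1GL^+(2,\R)=\Z .
\]
By uniqueness of the trivialization, $\mu$ is invariant under conjugation by coorientation-preserving contactomorphisms. The differential of $\ell_t$ on $T^*S^1\times\C$ has complex determinant $e^{imt}$. Evaluating along an orbit in $Z$ gives $\mu(\ell)=m$, and hence $\mu(\ell')=m$.

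Suppose that $[\ell]^i[\ell']^j=1$. The orbits give $f^{i-j}=1$, and $f$ has infinite order in $\pi_1(M)$, so $i=j$. Applying $\mu$ gives $m(i+j)=0$. Thus $i=j=0$.\qed

\subsection{Orderability}
Let $k\geq2$. After Legendrian surgery on a knot, its push-off is Legendrian isotopic to a standard meridian \cite{dg09}. So $(M,\xi)$ is Legendrian surgery on a link in $X$ one of whose components is an unknot with $tb=-1$ in a Darboux ball. The standard Lagrangian disc bounded by this unknot and the core of its handle form a Lagrangian sphere in the resulting Stein filling.

A Liouville domain containing a closed exact Lagrangian has non-zero symplectic cohomology \cite{vit99}. The boundary of a Liouville domain with non-zero symplectic cohomology is orderable \cite{ccdr19}. This completes the proof of Theorem \ref{thm:contractible}.\qed

\end{document}
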